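# Beyond Logarithmic Rates: Rank-based Estimation and Classification of Extremal Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The residual tail dependence coefficient and the survival tail function describe a joint tail under both asymptotic dependence and asymptotic independence. In the standard asymptotically independent models these limits are approached at logarithmic speed, and existing model-free estimators inherit that speed. We show that this is unavoidable under the usual assumptions, which do not even allow the two dependence classes to be told apart. We then remove the obstacle in a non-parametric class that contains Gaussian and inverted max-stable distributions, random scale constructions at their transition points, and all tails with a polynomial second-order remainder. Over this class, one rank-based estimator recovers the limits at a polynomial rate and identifies the dependence class, including the boundary case $\eta=1$. When the logarithmic corrections form a convergent series, the exponent of the rate is minimax and is the same as if they were absent. The results hold in any dimension, and simultaneously for the pairs of a spatial process observed at a very large number of sites.

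*MSC2020 subject classifications:* Primary 62G32; secondary 62G20, 62C20, 62G30.

*Keywords:* Multivariate extremes, asymptotic independence, ranks, minimax rate, asymptotic expansion, spatial process.

## 1. Introduction

Floods, heat waves and financial losses do most of their damage when several variables, or one variable at several sites, are extreme together. To assess such risks one needs a description of the joint tail. One also needs to decide whether extremes keep occurring together at ever higher levels.

Let $X=(X_1,\dots,X_d)$, $d\ge2$, have continuous marginal distribution functions $F_j$. Put $U_j=1-F_j(X_j)$, let $Q$ be the distribution function of $U$, and write $q(t)=Q(t\mathbf 1)$. The framework of Ledford and Tawn (1996, 1997) postulates that
$$
\frac{Q(tx)}{q(t)}=c(x)+O(q_1(t)),\qquad t\downarrow0, \tag{1.1}
$$
where $q_1(t)\to0$. The limit $c$ is the survival tail function. The function $q$ is regularly varying with index $\lambda=1/\eta\ge1$, where $\eta$ is the residual tail dependence coefficient. With $\chi=\lim_{t\downarrow0}q(t)/t$, the vector is asymptotically dependent if $\chi>0$ and asymptotically independent if $\chi=0$.

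Estimators of $\eta$ were analyzed by Peng (1999) and Draisma et al. (2004). Lalancette, Engelke and Volgushev (2021), henceforth LEV, proved asymptotic normality for rank-based estimators of $c$ and of parametric and spatial models for $c$, without prior knowledge of the dependence class. Reduced-bias estimators remove a leading term of the remainder in (1.1), typically a power of $t$ (Beirlant, Dierckx and Guillou, 2011; Goegebeur and Guillou, 2013; Fougères, de Haan and Mercadier, 2015; Israelsson et al., 2021). Goix, Sabourin and Clémençon (2015) and Bücher et al. (2026) control the stochastic error of empirical tail dependence functions in finite samples, and keep the approximation error as a separate term.

Under asymptotic independence that separate term is the main difficulty. For Gaussian and inverted max-stable distributions, and at the transition points of random scale models, $q_1(t)$ is of order $1/\log(1/t)$. The limit theorems of LEV then allow only $o(\log^2n)$ joint exceedances from a sample of size $n$, and their rate is slower than $1/\log n$. Removing finitely many bias terms only raises the power of the logarithm. Large deviation methods accommodate such tails, but are consistent for the logarithm of a small probability rather than for the probability (de Valk, 2016). The dependence class is also hard to determine, because $\eta=1$ is compatible with $\chi=0$. Faster rates are available if the family of copulas is known, but extreme value methods are meant to avoid that assumption.

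This paper shows that the logarithmic barrier comes from the assumptions and not from the models. There are three results.

1. Under the assumption of LEV, no estimator of $\eta$ or $c$ improves on $1/\log n$, and no test of the dependence class is consistent (Theorem 1).

2. All the models above share a further property: on a suitable latent scale, their logarithmic corrections can be summed with an exponentially small error. Under this property alone, we construct a rank-based estimator of $\eta$, $c$ and $\chi$ with a polynomial rate, and a consistent rule for the dependence class (Theorem 2 and Corollary 1). The estimator is told neither the model nor the latent scale, and it selects its own threshold.

3. If the corrections form a convergent series up to a remainder $O(t^\rho)$, the rate is $n^{-\rho/(2\rho+\lambda)+\epsilon}$ for every $\epsilon>0$. This exponent is optimal even when there are no logarithmic terms (Theorem 3). For the inverted Brown–Resnick process, the main spatial example of LEV, the rate becomes $n^{-1/2+\epsilon}$.

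Several ingredients are borrowed. The exponent $\rho/(2\rho+\lambda)$ and the construction behind its lower bound go back to Hall and Welsh (1984); see also Drees (1998) and Carpentier and Kim (2015). Selecting the simplest model inside a confidence band follows Donoho (1988). Analytic continuation over a bounded distance is known to be Hölder stable, with an exponent that degrades with the distance (Demanet and Townsend, 2019). Our targets are at infinite distance, and the latent scale is unknown and need not be identifiable. The new step is a monodromy argument that deals with both problems (Proposition S1).

The results have limits. For Gaussian tails, whose expansions diverge, our exponent is positive but small, and we do not know the optimal one. We obtain rates and confidence regions, but no limit distributions, and we make no claim about performance in small samples.

Section 2 presents the models and Section 3 the estimator. Section 4 contains the results. Proofs are given in Sections S1–S3 of the Supplementary Material.

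## 2. Multivariate extreme value theory

### 2.1. Joint tail models

Fix $\xi\in(0,1)$ and let $\mathcal X=[\xi,1]^d$. Since $c$ is homogeneous, its values on $\mathcal X$ determine it on the cone generated by $\mathcal X$. We work with
$$
\psi_x(s)=-\log Q(e^{-s}x),\qquad x\in\mathcal X .
$$

**Example 1** (*Polynomial remainders*). Suppose that $Q(tx)=Kt^\lambda c(x)\{1+O(t^\rho)\}$ uniformly on $\mathcal X$. This is the classical setting for polynomial rates. It includes every max-stable distribution with $\chi>0$, with $\lambda=\rho=1$. The function $c$ need not be smooth.

**Example 2** (*Inverted max-stable distributions*). Let $Q(u)=\exp\{-\ell(-\log u_1,\dots,-\log u_d)\}$, where $\ell$ is a stable tail dependence function that is real-analytic near $\mathbf 1$. The Hüsler–Reiss and asymmetric logistic families are of this kind.

**Example 3** (*A random scale construction*). Let $X=R(W_1,W_2)$, with independent Pareto variables of indices $\alpha_R,\alpha_W,\alpha_W$. By Table 1 of LEV, this is an instance of Example 1 unless $\alpha_R/\alpha_W\in\{1,2\}$. At these two values the remainder is logarithmic. At the first, $\eta=1$ and $\chi=0$.

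**Example 4** (*Gaussian and other homothetic densities*). Let $X$ have density proportional to $\exp\{-N(z)^\mu\}$, with $\mu>0$. Here $N$ is convex, positively homogeneous, and positive and real-analytic away from the origin, and the boundary of $\{N\le1\}$ has positive curvature. Rescale the coordinates so that $\max\{z_j:N(z)\le1\}=1$ for all $j$. Assume that all components of $\nabla N(\mathbf 1)$ are positive, which is automatic when $d=2$.

This infinite-dimensional family contains the Gaussian copulas with $\Sigma^{-1}\mathbf 1>0$, and hence all non-degenerate bivariate ones. Densities of this type underlie the geometric approach to extremes (Balkema and Nolde, 2010; Wadsworth and Campbell, 2024).

### 2.2. Expansions on a latent scale

For a Gaussian vector, the expansion of $\psi_x(s)$ contains terms $(\log s)^i/s^j$. They arise because Laplace's method expands the marginal and joint tails in a latent variable $r$, and the marginal relation between $r$ and $s$ has to be inverted. We therefore keep $r$ in the model.

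For $A,S\ge1$ and $\delta\in[0,1/2]$, put $r_0=A+\delta S$. Let $\mathcal F_S(A,\delta)$ be the set of functions on $[S,\infty)$ of the form
$$
f(s)=\lambda s+a\log r+h(r),\qquad h(r)=\sum_{j\ge0}m_jr^{-j},\qquad s=r+b\log r,\quad r>r_0, \tag{2.1}
$$
whose real parameters satisfy
$$
1\le\lambda\le A,\qquad |a|,|b|\le A,\qquad \sum_{j\ge0}|m_j|r_0^{-j}\le A,\qquad r_0+b\log r_0<S .
$$
The last constraint ensures that each $s\ge S$ determines a unique $r>r_0$. Note that $f(s)=\lambda s+a\log s+m_0+o(1)$ as $s\to\infty$.

If $\delta=0$, the series converges outside a fixed disc. If $\delta>0$, the disc may grow with the level $S$, which makes room for truncations of a divergent series. The change of variable $r+b\log r$ is familiar from Fatou coordinates in complex dynamics (Milnor, 2006).

### 2.3. Spatial models

For a process observed at finitely many sites, we apply the bivariate description to each pair. The dependence class may vary from pair to pair.

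**Example 5** (*Max-mixtures*; Wadsworth and Tawn, 2012). Let $Y=\max\{\pi Z,(1-\pi)Z'\}$, $\pi\in(0,1)$, where $Z$ and $Z'$ are independent processes with unit Fréchet margins. Let $Z$ be max-stable, and let the pairs of $Z'$ be as in Example 2 with $1<\ell(\mathbf 1)<2$. A pair of $Y$ is asymptotically dependent exactly when the corresponding pair of $Z$ is dependent.

## 3. Estimation

### 3.1. A distribution-free band

We observe $n\ge2$ independent copies of $X$. Let $R_{ij}$ be the rank of the $i$th observation in coordinate $j$, with rank one for the largest. The estimator of $Q$ used by LEV is
$$
\hat Q_n(u)=\frac1n\sum_{i=1}^n\mathbb 1\{R_{ij}\le nu_j,\ j=1,\dots,d\}.
$$
We take square roots of both argument and value. For $y>0$ set
$$
G_x(y)=Q(y^2x)^{1/2},\qquad \hat G_x(y)=\hat Q_n(y^2x)^{1/2},
$$
and set both functions to zero for $y\le0$. Given $\alpha\in(0,1)$, define
$$
\gamma=2\Big\{\frac{\log(2n^d/\alpha)}{\xi n}\Big\}^{1/2}. \tag{3.1}
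$$
Lemma S1 shows that, for every copula, with probability at least $1-\alpha$,
$$
\hat G_x(y-\gamma)-\gamma\le G_x(y)\le\hat G_x(y+\gamma)+\gamma\qquad\text{for all }y\in\mathbb R,\ x\in\mathcal X. \tag{3.2}
$$
The horizontal shift accounts for the unknown margins.

### 3.2. Estimation of the tail limits

Choose $\delta\in[0,1/2]$. Assume $\gamma<1/e$, and put $L=\log(1/\gamma)$ and $\bar A=L^{1/3}$. We say that $f\in\mathcal F_S(\bar A,\delta)$ *fits above $S$* at $x$ if
$$
\hat G_x(e^{-s/2}-\gamma)-2\gamma\le e^{-f(s)/2}\le\hat G_x(e^{-s/2}+\gamma)+2\gamma\qquad\text{for all }s\ge S. \tag{3.3}
$$
Let $\hat S_x$ be the smallest positive integer above which some function fits, and let $\hat f_x$ be any such function. These exist, because $f(s)=s$ fits above every large $S$. In words, we use the lowest threshold at which the model passes a distribution-free test of fit. For fixed $S$ and $b$, (3.3) is a system of linear inequalities in $\lambda$, $a$ and the $m_j$.

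Let $\hat\lambda$ and $\hat a$ be the coefficients of $\hat f_{\mathbf 1}$, and let $\hat m(x)$ be the coefficient $m_0$ of $\hat f_x$. Define
$$
\hat\eta=1/\hat\lambda,\qquad \hat c(x)=e^{\hat m(\mathbf 1)-\hat m(x)},\qquad \hat p(t,x)=\exp\{-\hat f_x(\log(1/t))\}.
$$
We declare asymptotic dependence if
$$
\hat\lambda-1+|\hat a|\le1/L. \tag{3.4}
$$
In that case we put $\hat\chi=e^{-\hat m(\mathbf 1)}$, and otherwise $\hat\chi=0$.

### 3.3. Estimation for spatial models

With $D$ sites, we apply the bivariate procedure to every pair, with $\alpha/D^2$ in place of $\alpha$ in (3.1). Each pair receives its own threshold and its own dependence class.

## 4. Theoretical results

### 4.1. What the second-order condition allows

Let $\mathcal L$ be the set of bivariate copulas $Q$ for which $\chi$ exists and
$$
|Q(tx)/q(t)-c(x)|\le1/\log(1/t),\qquad x\in[0,1]^2,\quad 0<t\le1/2 .
$$
Every member satisfies Condition 1(i) of LEV. In all our lower bounds, the procedures may use the full sample and may know the margins.

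**Theorem 1** (The logarithmic barrier).

(i) *Every sequence of estimators $\tilde\lambda_n$ satisfies*
$$
\liminf_{n\to\infty}\ \sup_{Q\in\mathcal L}\ \mathbb P\Big(|\tilde\lambda_n-\lambda|\ge\frac1{4\log n}\Big)\ge\frac12 .
$$
*The same holds for $\eta$ and for $c(1/2,1/2)$, with another constant in place of $1/4$.*

(ii) *No sequence of tests decides correctly between $\chi>0$ and $\chi=0$ with probability tending to one at every $Q\in\mathcal L$.*

Part (ii) is a pointwise statement, so it rules out more than uniform consistency.

### 4.2. Polynomial rates

The remaining results use the following assumption.

**Condition 1.** There are $A,S_0\ge1$, $\delta\in[0,1/2]$ and $\rho>0$ such that, for every $x\in\mathcal X$ and every $S\ge S_0$, some $f\in\mathcal F_S(A,\delta)$ satisfies
$$
\sup_{s\ge S}|\psi_x(s)-f(s)|\le Ae^{-\rho S}.
$$

The condition does not require $Q$ to have a density or to be smooth. It is preserved by relative perturbations of $Q(tx)$ of order $t^\rho$, and by increasing $\delta$, after enlarging $A$ and $S_0$.

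The condition determines the limits in (1.1). Two functions of the form (2.1) with a bounded difference share $\lambda$ and $a$, so these coefficients do not depend on $S$. They do not depend on $x$ either, because $\psi_{\mathbf 1}(s)\le\psi_x(s)\le\psi_{\mathbf 1}(s+\log(1/\xi))$. The oscillation of $\psi_x(s)-\lambda s-a\log s$ at infinity is at most $2Ae^{-\rho S}$ for every $S$. This function therefore has a limit $m(x)$, and
$$
Q(tx)\sim e^{-m(x)}\,t^\lambda\{\log(1/t)\}^{-a},\qquad |m(x)-m_0|\le Ae^{-\rho S}. \tag{4.1}
$$
Hence $c(x)=e^{m(\mathbf 1)-m(x)}$. Since $q(t)\le t$, asymptotic dependence holds if and only if $(\lambda,a)=(1,0)$, and then $\chi=e^{-m(\mathbf 1)}$.

**Example 6** (*Divergent series*). Let $s=r+b\log r$. Suppose that, for a constant $B$ and uniformly on $\mathcal X$, we have $|m_j|\le B(Bj)^j$ and
$$
\Big|\psi_x(s)-\lambda s-a\log r-\sum_{j<p}m_jr^{-j}\Big|\le B(Bp/r)^p\qquad\text{for all }p\ge1,\ r\ge B .
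$$
This is a Gevrey expansion of order one, the usual outcome of Laplace's method for an analytic integrand (Balser, 2000). Condition 1 then holds for every $\delta>0$, with $\rho=\delta/(4B)$.

**Example 7** (*Examples 1–5, continued*). Condition 1 holds in Examples 1–4 with the values in Table 1. It holds with $\delta=0$ for every pair in Example 5. The last column is the exponent obtained from Theorem 2. For $\delta=0$, every smaller exponent is attained.

| Model | $\lambda$ | $a$ | $b$ | $\delta$ | $\rho$ | Exponent |
|---|---|---|---|---|---|---|
| Example 1 | $\lambda$ | $0$ | $0$ | $0$ | $\rho$ | $\rho/(2\rho+\lambda)$ |
| Example 2 | $\ell(\mathbf 1)$ | $0$ | $0$ | $0$ | any | $1/2$ |
| Example 3, $\alpha_R=\alpha_W$ | $1$ | $1$ | $-1$ | $0$ | $1$ | $1/3$ |
| Example 3, $\alpha_R=2\alpha_W$ | $2$ | $-1$ | $0$ | $0$ | $1$ | $1/4$ |
| Example 4 | $N(\mathbf 1)^\mu$ | $d-\frac d\mu-\lambda b$ | $\frac{d+1}2-\frac d\mu$ | any $\delta>0$ | $\propto\delta$ | positive |

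*Table 1. Parameters of Condition 1. In all rows but the first, the remainder in (1.1) is in general logarithmic.*

A single choice of $\delta>0$ thus covers all the examples. We can now state the main result.

**Theorem 2** (Polynomial rates under asymptotic dependence and independence). *Assume Condition 1, and compute the estimator with the same $\delta$. There are $\omega=\omega(A,\delta,\rho)\in(0,1)$ and $\gamma_0>0$, the latter depending only on $\omega$ and the constants in Condition 1, with the following property. Put*
$$
\kappa=\omega\,\frac{\rho}{2\rho+\lambda}.
$$
*If $\gamma\le\gamma_0$, then on an event of probability at least $1-\alpha$,*
$$
|\hat\lambda-\lambda|+|\hat a-a|+\sup_{x\in\mathcal X}|\hat m(x)-m(x)|+\sup_{x\in\mathcal X}\ \sup_{t\le n^{-1/\lambda}}\frac{|\log\{\hat p(t,x)/Q(tx)\}|}{\log(1/t)}\le\gamma^{2\kappa}. \tag{4.2}
$$
*Any prescribed $\omega<1$ can be used if $\delta\le\delta_0(A,\rho,\omega)$, for some $\delta_0>0$. In particular, any $\omega<1$ can be used if $\delta=0$.*

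For $\alpha=1/n$, the bound is of order $(\log n/n)^\kappa$. The estimator does not use $A$, $S_0$, $\rho$, $\lambda$ or $b$. The last term in (4.2) shows that joint probabilities are estimated with vanishing relative error from the edge of the sample down to $t=\exp(-n^{\kappa'})$, for any $\kappa'<\kappa$.

**Corollary 1** (Tail limits and dependence class). *On the event in Theorem 2, and for $\gamma$ small enough,*
$$
|\hat\eta-\eta|\le\gamma^{2\kappa},\qquad\sup_{x\in\mathcal X}|\log\hat c(x)-\log c(x)|\le2\gamma^{2\kappa}.
$$
*If $\chi>0$ or $\lambda-1+|a|>2/L$, then rule (3.4) is correct and $|\hat\chi-\chi|\le2\gamma^{2\kappa}$. In particular, with $\alpha=e^{-\sqrt n}$ and any fixed distribution satisfying Condition 1, the rule errs with probability at most $e^{-\sqrt n}$ for all large $n$.*

**Remark 1** (Tests and confidence regions). Suppose that the constants in Condition 1 are specified. For $\gamma\le\gamma_0$, replacing $1/L$ in (3.4) by $\gamma^{2\omega\rho/(2\rho+1)}$ gives a level $\alpha$ test of asymptotic dependence. Its power is at least $1-\alpha$ whenever $\lambda-1+|a|>2\gamma^{2\kappa}$.

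The values of $(\lambda,a,m)$ compatible with both Condition 1 and (3.2) form a confidence region of level $1-\alpha$ for every $n$. The proof of Theorem 2 uses the sample only through (3.2). So when $\gamma\le\gamma_0$, every point of this region satisfies (4.2) with its own value of $\lambda$.

**Remark 2** (Main ideas of the proof of Theorem 2). The fit and the truth agree up to a power of $n$ on a window of thresholds of length proportional to $\log n$. Continuing their difference outwards would lose the whole exponent before reaching infinity. We continue it around a circle instead, and recover the limits as Laurent coefficients.

If the two functions have different parameters $b_1$ and $b_2$, their difference is not single-valued on that circle. Following it through one full turn shows that $|b_1-b_2|\,|f_1'-\lambda_1|$ is small. Thus either the data determine the latent scale, or the latent scale does not matter. This is why no identifiability assumption on $b$ is needed.

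The next result shows that the exponent for $\delta=0$ cannot be improved, and that the exponential accuracy in Condition 1 cannot be relaxed.

**Theorem 3** (Optimality). *Let $d=2$, $\lambda_0\ge1$ and $\rho>0$, and let $A$ and $S_0$ be large enough.*

(i) *Put $\epsilon_n=n^{-\rho/(2\rho+\lambda_0)}$. For all large $n$ and every estimator $\tilde\lambda_n$,*
$$
\sup\ \mathbb P\big(|\tilde\lambda_n-\lambda|\ge\epsilon_n/2\big)\ge e^{-5}/4,
$$
*where the supremum is over the distributions that satisfy Condition 1 with $\delta=a=b=0$ and $\lambda\in\{\lambda_0,\lambda_0+\epsilon_n\}$. If $\lambda_0=1$, every test between these two values, and hence between the two dependence classes, has maximal error probability at least $e^{-5}/4$.*

(ii) *Replace $e^{-\rho S}$ in Condition 1 by a non-increasing function $\varepsilon(S)\in(0,1]$ with $\log\varepsilon(S)=o(S)$. Then no estimator of $\lambda$ has a polynomial rate uniformly over the resulting class, even if $\delta=0$.*

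By part (ii), no assumption on a fixed finite number of terms of the expansion can give a polynomial rate.

### 4.3. The spatial setting

**Corollary 2** (All pairs simultaneously). *Suppose that all pairs among $D=D_n$ sites satisfy Condition 1 with common constants, and that $\log(D/\alpha)=o(n)$. For large $n$, with probability at least $1-\alpha$, the conclusions of Theorem 2 and Corollary 1 hold for all pairs at once, with $\gamma^2\asymp\log(nD/\alpha)/n$.*

*In particular, suppose that $\lambda-1+|a|>2/L$ for every asymptotically independent pair. Then the graph of asymptotically dependent pairs is recovered exactly on that event.*

Any spatial parameter that is a locally Lipschitz function of the pairwise limits inherits these rates. For an inverted Brown–Resnick process with a fractal variogram, the two variogram parameters are smooth functions of the values of $\lambda$ at two distinct distances. With $\delta=0$ they are therefore estimated at rate $n^{-1/2+\epsilon}$, for every $\epsilon>0$.

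---

## SUPPLEMENTARY MATERIAL

Section S1 proves the main results, using the technical results in Section S2. Section S3 verifies the claims made in the examples.

## S1. Proofs of main results

### S1.1. Proof of Theorem 1

We use the copulas $Q_g$ of Lemma S3, with $\lambda_0=1$.

(i) Let $S=2\log n$, and compare $g=0$ with $g=S^{-1}\mathbb 1_{(S,\infty)}$. By Lemma S3(a), both copulas belong to $\mathcal L$. Their indices $\lambda$ differ by $1/(2\log n)$, and their values of $\eta$ and of $c(1/2,1/2)=2^{-\lambda}$ differ by amounts of the same order. By Lemma S3(b), the laws of the two samples are within total variation distance $ne^{-S}=1/n$. The claim follows.

(ii) We use a diagonal argument, in the spirit of Dembo and Peres (1994). Suppose that a sequence of tests is consistent at every asymptotically dependent member of $\mathcal L$.

Start with $S_1=1$. Given $S_1,\dots,S_k$, let $g_k(v)=1/v$ on $\bigcup_{j\le k}[S_j,2S_j]$ and $g_k=0$ elsewhere. Then $Q_{g_k}$ belongs to $\mathcal L$ and is asymptotically dependent. Choose $n_k>n_{k-1}$ such that, under $Q_{g_k}$, the test based on $n_k$ observations declares dependence with probability at least $1-1/k$. Then choose $S_{k+1}>2S_k$ with $n_ke^{-S_{k+1}}\le1/k$.

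The limit $g=\lim g_k$ has infinite integral, so $Q_g\in\mathcal L$ is asymptotically independent. It agrees with $g_k$ below $S_{k+1}$. By Lemma S3(b), under $Q_g$ the test based on $n_k$ observations declares dependence with probability at least $1-2/k$. The tests are therefore not consistent at $Q_g$. $\square$

### S1.2. Proof of Theorem 2

We work on the event (3.2), which has probability at least $1-\alpha$ by Lemma S1. The rest of the argument is deterministic. Fix $x$ and drop it from the notation. All $O$ and $o$ terms refer to $\gamma\to0$, and are uniform in $x$ and over the distributions satisfying Condition 1 with the given constants. In particular, $\psi(s)=\lambda s+O(\log s)$ for large $s$.

*Step 1: the selected threshold.* Let
$$
S_*=\Big\lceil\frac{2L+2\sqrt L}{2\rho+\lambda}\Big\rceil,\qquad S=S_*+1,
$$
and let $f^*\in\mathcal F_{S_*}(A,\delta)$ be given by Condition 1. For small $\gamma$ we have $A\le\bar A\le\sqrt S$ and $\bar A\log S=o(S)$. Hence $f^*\in\mathcal F_{S_*}(\bar A,\delta)$. For $s\ge S_*$, monotonicity of $\psi$ gives
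$$
|e^{-f^*(s)/2}-G(e^{-s/2})|\le Ae^{-\rho S_*}e^{-\psi(S_*)/2}\le\exp\{-L-\sqrt L+O(\log L)\}\le\gamma .
$$
Together with (3.2), this shows that $f^*$ fits above $S_*$. Thus $\hat S\le S_*$. Enlarging $r_0$ only relaxes the constraint on the $m_j$, so the restrictions of $\hat f$ and $f^*$ to $[S,\infty)$ both belong to $\mathcal F_S(\bar A,\delta)$.

*Step 2: agreement on a window.* Fix $\theta\in(0,1)$ and put $\iota=\min(1,\theta\rho/A)$. Let $s\in[S,(1+\iota)S]$ and $y=e^{-s/2}$. Combining (3.2) and (3.3) gives
$$
G(y-2\gamma)-3\gamma\le e^{-\hat f(s)/2}\le G(y+2\gamma)+3\gamma. \tag{S1}
$$
We have $G(y)\le y$, $L=(\rho+\lambda/2)S+o(S)$ and $\lambda\iota\le\theta\rho$. Therefore
$$
\frac\gamma y\le\frac\gamma{G(y)}=e^{-L+\psi(s)/2}\le\epsilon_0,\qquad\text{where }\ \epsilon_0=\exp\{-(1-\theta/2)\rho S+o(S)\}.
$$
Write $y\pm2\gamma=e^{-s_\pm/2}$. Then $s_\pm=s+O(\epsilon_0)$, and so $s_\pm\ge S_*$.

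The derivative of $f^*$ is $\lambda+\{a+rh'(r)\}/(r+b)$. It is bounded on $[S_*,\infty)$ by Cauchy's estimate, since there $r\ge0.9S_*$ while $r_0\le0.6S_*$. Condition 1 now yields $\psi(s_\pm)=f^*(s)+O(\epsilon_0)$. Both outer terms of (S1) are thus equal to $e^{-f^*(s)/2}\{1+O(\epsilon_0)\}$. For small $\gamma$ we conclude that
$$
|\hat f-f^*|\le e^{-(1-\theta)\rho S}\qquad\text{on }[S,(1+\iota)S].
$$

*Step 3: passage to infinity.* Proposition S1 bounds the differences between the coefficients $\lambda$, $a$, $m_0$ of $\hat f$ and $f^*$, as well as $\sup_{s\ge S}|\hat f(s)-f^*(s)|/s$, by
$$
S^3\exp\{-\omega_0(1-\theta)\rho S\}.
$$
By Condition 1 and (4.1), passing from $f^*$ to $\psi$ adds at most $Ae^{-\rho S_*}$ to each term.

Since $\gamma^2\ge1/n$, we have $2L\le\log n$, and hence $S\le(\log n)/\lambda$ for small $\gamma$. The range $s\ge S$ therefore covers all $t\le n^{-1/\lambda}$. Finally, $\rho S\ge2\rho L/(2\rho+\lambda)$. So (4.2) holds for small $\gamma$ and any $\omega<(1-\theta)\omega_0$.

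To reach a prescribed $\omega<1$, first choose $\theta$ with $1-\theta>\omega$, which fixes $\iota$. Then use the last assertion of Proposition S1. $\square$

### S1.3. Proofs of Corollaries 1 and 2

The first two bounds in Corollary 1 follow from (4.2), since $\lambda,\hat\lambda\ge1$. The statistic in (3.4) is within $\gamma^{2\kappa}$ of $\lambda-1+|a|$, which vanishes exactly when $\chi>0$. As $\gamma^{2\kappa}<1/L$ for small $\gamma$, the rule is correct in the stated cases. The bound for $\hat\chi$ follows from the one for $\hat m(\mathbf 1)$. Corollary 2 follows from a union bound over the pairs. $\square$

### S1.4. Proof of Theorem 3

In Lemma S3, compare $g=0$ with $g=\epsilon\mathbb 1_{(T,\infty)}$. For the second choice, with $z=-\log(x_1\wedge x_2)$,
$$
\psi_x(s)=(\lambda_0+\epsilon)(s+z)+m_*-\epsilon T+\epsilon(T-s-z)_+ .
$$
If $\epsilon T\le1$ and $A$ and $S_0$ are large, the affine part belongs to $\mathcal F_S(A,0)$ for all $S\ge S_0$. On $[S,\infty)$ the remainder is at most $\epsilon(T-S)_+$. For $g=0$ there is no remainder.

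(i) Take $T=\log n/(2\rho+\lambda_0)$ and $\epsilon=e^{-\rho T}=\epsilon_n$. Then $\epsilon(T-S)_+\le e^{-\rho S}/\rho$, so Condition 1 holds. By Lemma S3(c), the Kullback–Leibler divergence between the two samples is at most $5n\epsilon^2e^{-\lambda_0T}=5$. By the Bretagnolle–Huber inequality, the two error probabilities of any test sum to at least $e^{-5}/2$ (Tsybakov, 2009, Section 2.4). This proves both claims.

(ii) Take $T=2\log n$ and $\epsilon=\varepsilon(T)/T=n^{-o(1)}$. Then $\epsilon(T-S)_+\le\varepsilon(S)$ for all $S$. By Lemma S3(b), the two samples are within total variation distance $1/n$, while the indices differ by $n^{-o(1)}$. $\square$

## S2. Technical results used in Section S1

**Lemma S1.** *For every distribution with continuous margins, (3.2) holds with probability at least $1-\alpha$.*

*Proof.* The Kullback–Leibler divergence between Bernoulli laws with means $p'$ and $p$ is at least $(\sqrt{p'}-\sqrt p)^2$. So for a binomial variable $B$ with parameters $n$ and $p$, Chernoff's bound gives $\mathbb P(|\sqrt{B/n}-\sqrt p|>\epsilon)\le2e^{-n\epsilon^2}$; this is due to Okamoto (1958).

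Take $\epsilon=\gamma\sqrt\xi/2$, so that $n^{-1/2}\le\epsilon\le\gamma$. Let $Q_n$ be the empirical distribution function of the unobserved vectors $U_i$, with margins $Q_{n,j}$. With probability at least $1-\alpha$,
$$
|\sqrt{Q_n(v)}-\sqrt{Q(v)}|\le\epsilon\qquad\text{for all }v\in\{0,1/n,\dots,1\}^d .
$$
This includes $|\sqrt{Q_{n,j}(v_j)}-\sqrt{v_j}|\le\epsilon$. Almost surely, $R_{ij}=nQ_{n,j}(U_{ij})$. Put $u=y^2x$.

For the upper bound, let $y>0$ and $v_j=\min(\lceil nu_j\rceil/n,1)$. If $U_{ij}\le v_j$, then
$$
R_{ij}/n\le Q_{n,j}(v_j)\le(\sqrt{u_j}+2\epsilon)^2\le(y+\gamma)^2x_j .
$$
Hence $G_x(y)\le\sqrt{Q(v)}\le\sqrt{Q_n(v)}+\epsilon\le\hat G_x(y+\gamma)+\gamma$.

For the lower bound, let $y>\gamma$ and $v_j=\min(\lfloor nu_j\rfloor/n,1)$. If $v_j<1$, then $\sqrt{Q_{n,j}(v_j)}\ge\sqrt{u_j}-2\epsilon\ge(y-\gamma)\sqrt{x_j}$. So $R_{ij}\le n(y-\gamma)^2x_j$ implies $U_{ij}\le v_j$, and this is trivially true if $v_j=1$. Hence $\hat G_x(y-\gamma)\le\sqrt{Q_n(v)}\le G_x(y)+\gamma$. For the remaining $y$ the bounds are trivial. $\square$

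**Lemma S2.** *Let $\Omega\subset\mathbb C$ be an open rectangle, $I\subset\Omega$ a non-degenerate compact segment, and $K\subset\Omega$ a compact set. There is $\omega_0\in(0,1)$ with the following property. If $\Delta$ is holomorphic on $\Omega$, with $|\Delta|\le B$ on $\Omega$ and $|\Delta|\le\epsilon\le1\le B$ on $I$, then $|\Delta|\le B\epsilon^{\omega_0}$ on $K$. For fixed $I$ and $K$, one can take $\omega_0\to1$ as $\Omega$ exhausts $\mathbb C$.*

*Proof.* Let $\omega(\cdot)$ be the harmonic measure of $I$ in $\Omega\setminus I$, extended by one on $I$. It is continuous and positive on $\Omega$. The two-constants theorem (Ransford, 1995, Section 4.3) states that $|\Delta|\le\epsilon^{\omega(\cdot)}B^{1-\omega(\cdot)}$. Any $\omega_0<1$ with $0<\omega_0\le\min_K\omega$ will do.

Let $\Gamma$ be the Green function of the complement of $I$ with pole at infinity. The maximum principle gives $\omega\ge1-\Gamma/\min_{\partial\Omega}\Gamma$, and this tends to one uniformly on $K$ as $\Omega$ grows. $\square$

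The next result is the core of the paper.

**Proposition S1** (Stability at infinity). *Let $\delta\in[0,1/2]$ and $\iota\in(0,1]$. There are $\omega_0\in(0,1)$ and $S_1$ such that the following holds for all $S\ge S_1$, $1\le A\le\sqrt S$ and $\epsilon\in(0,1]$. If $f_1,f_2\in\mathcal F_S(A,\delta)$ have parameters $(\lambda_i,a_i,b_i,h_i)$, and $|f_1-f_2|\le\epsilon$ on $[S,(1+\iota)S]$, then*
$$
|\lambda_1-\lambda_2|+|a_1-a_2|+|h_1(\infty)-h_2(\infty)|+\sup_{s\ge S}\frac{|f_1(s)-f_2(s)|}s\le S^3\epsilon^{\omega_0}.
$$
*For fixed $\iota$, any prescribed $\omega_0<1$ can be used if $\delta$ is small enough.*

*Proof.* Fix $\delta_1\in(\delta,3/4)$, put $M=20+\log(1/\delta_1)$, and define
$$
\begin{aligned}
\Omega&=\{w:\log\delta_1<\Re w<M,\ |\Im w|<M\},\\
K&=\{w:-0.1\le\Re w\le4,\ |\Im w|\le8\},\\
I&=[\log(1+\iota/3),\log(1+2\iota/3)].
\end{aligned}
$$
Let $\omega_0$ be given by Lemma S2. If $\delta$ is small, $\delta_1$ can be chosen small, and then $\omega_0$ is as close to one as desired. Below, $S$ is large and $C$ denotes constants depending only on $\delta$ and $\delta_1$.

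*Step 1: a holomorphic form of the difference.* The functions $h_i$ are holomorphic and bounded by $A$ on $\{|r|>r_0\}$, including at infinity. Put
$$
\beta=b_2-b_1,\qquad H(r)=\frac{a_1+rh_1'(r)}{r+b_1}.
$$
Thus $f_1'=\lambda_1+H$ on the latent scale of $f_1$. The function $H$ is holomorphic on $\{|r|>r_0\}$. By Cauchy's estimate, $|H(r)|\le CA/|r|$ for $|r|\ge(\delta+\delta_1)S/2$.

Let $T_\tau(r)$ be the flow, in complex time, of
$$
\partial_\tau T=\frac T{T+b_1},\qquad T_0(r)=r .
$$
The right-hand side is within $1/10$ of one when $|T|\ge11A$. So for $|r|>22A$ and $|\tau|<|r|/3$ the flow exists, is holomorphic in $(\tau,r)$, and satisfies
$$
|T_\tau(r)-r-\tau|\le|\tau|/10. \tag{S2}
$$
Along the flow, $T+b_1\log T$ has derivative one, and $a_1\log T+h_1(T)$ has derivative $H(T)$. Define
$$
\Delta(\zeta)=(\lambda_1-\lambda_2)(e^\zeta+b_2\zeta)+(a_1-a_2)\zeta+(h_1-h_2)(e^\zeta)+\int_0^{\beta\zeta}H(T_\tau(e^\zeta))\,d\tau. \tag{S3}
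$$
On $\log S+\Omega$ we have $|\beta\zeta|\le C\sqrt S\log S=o(S)$. Hence $\Delta$ is holomorphic there, and $|\Delta|\le CAS\le S^2$.

Now let $s\ge S$ be real, and write $s=e^\zeta+b_2\zeta$, where $e^\zeta$ is the latent variable of $f_2$. Since $s=e^\zeta+b_1\zeta+\beta\zeta$, the latent variable of $f_1$ is $T_{\beta\zeta}(e^\zeta)$. Therefore $\Delta(\zeta)=f_1(s)-f_2(s)$.

For $\zeta\in\log S+I$, the corresponding $s$ lies in $[S,(1+\iota)S]$. Lemma S2 gives
$$
|\Delta|\le\epsilon_1:=S^2\epsilon^{\omega_0}\qquad\text{on }\log S+K. \tag{S4}
$$

*Step 2: one turn around the origin.* Put
$$
k=(\lambda_1-\lambda_2)b_2+a_1-a_2,\qquad J(r)=\int_0^{2\pi i\beta}H(T_\tau(r))\,d\tau .
$$
The function $J$ is holomorphic on $\{|r|>S\}$ and vanishes at infinity. By (S3) and the group property of the flow,
$$
\Delta(\zeta+2\pi i)-\Delta(\zeta)=2\pi ik+J(T_{\beta\zeta}(e^\zeta)). \tag{S5}
$$
Let $|r|=4S$, and write $r=e^{\zeta_0}$ with $\Im\zeta_0\in[-2\pi,0]$. The disc $\{|\zeta-\zeta_0|\le1\}$ and its translate by $2\pi i$ lie in $\log S+K$. On this disc, $T_{\beta\zeta}(e^\zeta)-e^\zeta=o(S)$ by (S2). The function $e^\zeta-r$ has one zero in the disc, and its modulus on the boundary is at least a constant multiple of $S$. By Rouché's theorem, $T_{\beta\zeta}(e^\zeta)=r$ for some $\zeta$ in the disc.

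Thus (S4) and (S5) give $|2\pi ik+J|\le2\epsilon_1$ on the whole circle $\{|r|=4S\}$. Apply the maximum principle in the exterior of the circle, first to $2\pi ik+J$ and then to $rJ(r)$. This yields
$$
|k|\le\epsilon_1,\qquad |J(r)|\le16S\epsilon_1/|r|\quad\text{for }|r|\ge4S. \tag{S6}
$$
By Cauchy's estimate, $|J'(r)|\le64S\epsilon_1/|r|^2$ for $|r|\ge8S$. Differentiating $J(T_\sigma(r))$ at $\sigma=0$, we obtain
$$
|H(T_{2\pi i\beta}(r))-H(r)|=\Big|\frac{rJ'(r)}{r+b_1}\Big|\le\frac{CS\epsilon_1}{|r|^2},\qquad|r|\ge8S. \tag{S7}
$$

*Step 3: summation along an orbit.* We claim that
$$
|\beta H(r)|\le C\epsilon_1,\qquad|r|\ge16S. \tag{S8}
$$
We may assume $\beta\ne0$. Choose $\sigma\in\{-1,1\}$ with $\sigma\Im r\ge0$, and follow the trajectory $t\mapsto T_{i\sigma t}(r)$ for $t\ge0$. As long as its modulus exceeds $11A$, it stays within $t/10$ of $r+i\sigma t$. Moreover, $|r+i\sigma t|\ge(|r|+t)/\sqrt2$. Hence the trajectory exists for all $t\ge0$, and its modulus is at least $(|r|+t)/2\ge8S$.

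Let $z_j$ be its position at time $2\pi|\beta|j$. Of any two consecutive points, one is the image of the other under $T_{2\pi i\beta}$. Since $H(z_j)\to0$, (S7) gives
$$
|H(r)|\le\sum_{j\ge0}\frac{CS\epsilon_1}{(|r|+2\pi|\beta|j)^2}\le CS\epsilon_1\Big(\frac1{|r|^2}+\frac1{|\beta||r|}\Big).
$$
As $|\beta|\le2\sqrt S$, this proves (S8).

*Step 4: the coefficients.* Let $\Delta_0(r)=(\lambda_1-\lambda_2)r+h_1(r)-h_2(r)$, which is single-valued. Suppose that $|e^\zeta|\ge32S$ and $|\Im\zeta|\le\pi$. By (S2), the path in (S3) stays in $\{|r|\ge16S\}$. So (S6) and (S8) give
$$
|\Delta(\zeta)-\Delta_0(e^\zeta)|\le|k\zeta|+C|\zeta|\epsilon_1\le C|\zeta|\epsilon_1. \tag{S9}
$$
With (S4), this shows that $|\Delta_0|\le C\epsilon_1\log S$ on the circle $\{|r|=32S\}$. Cauchy's inequalities for the Laurent coefficients of $\Delta_0$ yield
$$
|\lambda_1-\lambda_2|\le C\epsilon_1\frac{\log S}S,\qquad|h_1(\infty)-h_2(\infty)|\le C\epsilon_1\log S .
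$$
It follows that $|a_1-a_2|\le|k|+A|\lambda_1-\lambda_2|\le C\epsilon_1$. The maximum principle for $\Delta_0(r)/r$ also gives $|\Delta_0(r)|\le C\epsilon_1|r|$ for $|r|\ge32S$.

Finally, let $s=e^\zeta+b_2\zeta\ge S$ be real, so that $0.95S\le e^\zeta\le2s$. If $e^\zeta\le32S$, then $|f_1(s)-f_2(s)|\le\epsilon_1$ by (S4). Otherwise (S9) gives $|f_1(s)-f_2(s)|\le C\epsilon_1s$. The sum of the four errors is therefore at most $C\epsilon_1\log S\le S^3\epsilon^{\omega_0}$. $\square$

**Lemma S3.** *Let $\lambda_0\ge1$ and $m_*=\log(2\lambda_0+2)$. For every measurable $g:[0,\infty)\to[0,1]$ there is a bivariate copula $Q_g$ such that, for $u_1,u_2\le1/2$,*
$$
Q_g(u)=W_g(u_1\wedge u_2),\qquad W_g(e^{-s})=\exp\Big\{-\lambda_0s-m_*-\int_0^sg(v)\,dv\Big\}.
$$
*These copulas have the following properties.*

(a) *If $|g(v)-g_\infty|\le1/v$ for a constant $g_\infty$ and all $v>0$, then $Q_g\in\mathcal L$, with $\lambda=\lambda_0+g_\infty$ and $c(x)=(x_1\wedge x_2)^\lambda$. Moreover, $\chi>0$ if and only if $\lambda_0=1$ and $\int g<\infty$.*

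(b) *If $g=g'$ on $[0,T)$, with $T\ge1$, then the total variation distance between $Q_g$ and $Q_{g'}$ is at most $e^{-T}$.*

(c) *If $g=\epsilon\mathbb 1_{(T,\infty)}$, with $T\ge1$ and $\epsilon\le1$, then the Kullback–Leibler divergence of $Q_g$ from $Q_0$ is at most $5\epsilon^2e^{-\lambda_0T}$.*

*Proof.* The derivative $w_g=W_g'$ lies in $(0,1/2]$. Let $V$ be uniform on $(0,1/2)$. Given $V$, let $U$ equal $(V,V)$ or $(1-V,1-V)$ with probability $w_g(V)/2$ each. Let it equal $(V,1-V)$ or $(1-V,V)$ with probability $\{1-w_g(V)\}/2$ each. The margins are uniform, and the distribution function has the stated form.

(a) Put $z=x_1\wedge x_2$ and $s=\log(1/t)$. Then
$$
\frac{Q_g(tx)}{q(t)}=z^{\lambda_0}\exp\Big\{-\int_s^{s+\log(1/z)}g(v)\,dv\Big\}.
$$
This differs from $z^{\lambda_0+g_\infty}$ by at most $z\log(1/z)/s\le1/s$. The claim about $\chi$ is read off from $W_g(t)/t$, which is monotone.

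(b) The distance is $2\int_0^{1/2}|w_g-w_{g'}|\le2\{W_g(e^{-T})+W_{g'}(e^{-T})\}\le e^{-T}$.

(c) At $t=e^{-s}$ with $s>T$, we have $w_g/w_0=(1+\epsilon/\lambda_0)e^{-\epsilon(s-T)}$. This is within $\epsilon(1+s-T)$ of one. The Kullback–Leibler divergence is at most the chi-square divergence, which is at most
$$
4\int_0^{1/2}\frac{(w_g-w_0)^2}{w_0}\le4\epsilon^2\int_T^\infty(1+s-T)^2\lambda_0e^{-m_*-\lambda_0s}\,ds\le5\epsilon^2e^{-\lambda_0T}.\qquad\square
$$

## S3. Proofs of the claims in Examples 6 and 7

We use one observation repeatedly. If $h$ is holomorphic and bounded by $C$ on $\{|r|>r_1\}$, and real on the real axis, then $h(r)=\sum_{j\ge0} m_jr^{-j}$ with real coefficients and $\sum_j|m_j|(2r_1)^{-j}\le2C$. All bounds below are uniform on $\mathcal X$.

### S3.1. Examples 1, 2, 5 and 6

In Example 1, $\psi_x(s)$ is affine up to $O(e^{-\rho s})$.

In Example 2, homogeneity gives $\psi_x(s)=s\,\ell(\mathbf 1-s^{-1}\log x)$. Hence $\psi_x(s)-s\ell(\mathbf 1)$ is holomorphic and bounded outside a fixed disc, and there is no remainder.

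In Example 5, independence of $Z$ and $Z'$ gives
$$
Q(tx)=Q_Z(v)+Q_{Z'}(v')+O(t^2),\qquad v_j=1-(1-tx_j)^\pi,\quad v_j'=1-(1-tx_j)^{1-\pi}.
$$
If the pair of $Z$ is dependent, this is Example 1 with $\lambda=1$ and $\rho=\ell(\mathbf 1)-1$. Otherwise $Q_Z(v)=O(t^2)$. Since $\ell$ is Lipschitz, we then have $Q(tx)=Q_{Z'}((1-\pi)tx)\{1+O(t^{2-\ell(\mathbf 1)})\}$, and the argument for Example 2 applies.

In Example 6, truncate at $p=\lfloor\delta S/(4B)\rfloor$. Then $\sum_{j<p}|m_j|(\delta S)^{-j}\le B\sum_j4^{-j}$. For $s\ge S$ and $S$ large we have $r\ge S/2$, so the remainder is at most $B4^{-p}\le4Be^{-\delta S/(4B)}$. $\square$

### S3.2. Example 3

We may assume that $\alpha_W=1$ and $x_1\ge x_2$.

If $\alpha_R=1$, conditioning on $R$ gives, for $0\le z_1\le z_2$,
$$
\mathbb P(X_j>e^{z})=(1+z)e^{-z},\qquad\mathbb P(X_1>e^{z_1},X_2>e^{z_2})=(2+z_2-z_1)e^{-z_2}-e^{-z_1-z_2}.
$$
Let $s=r-\log r$. The threshold $z_j=r+w_j$ has marginal exceedance probability $x_je^{-s}$ exactly when
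$$
e^{-w_j}\{1+(1+w_j)/r\}=x_j .
$$
By the implicit function theorem, $w_j$ is a holomorphic function of $1/r$ near zero, with value $-\log x_j$ at zero. Since $r=s+\log r$,
$$
\psi_x(s)=s+\log r+w_2-\log(2+w_2-w_1)+O(e^{-s}).
$$

If $\alpha_R=2$, then $\mathbb P(X_j>1/v)=2v-v^2$. The thresholds correspond to $v_j=1-\sqrt{1-tx_j}=\frac12tx_j\{1+O(t)\}$. Conditioning on $R$ gives
$$
Q(tx)=2v_1v_2\Big\{\log\frac1{v_1}+1-\frac{v_2}{2v_1}\Big\}.
$$
With $k(x)=\log(2/x_1)+1-x_2/(2x_1)$, we obtain
$$
\psi_x(s)=2s-\log s-\log(x_1x_2/2)-\log\{1+k(x)/s\}+O(e^{-s}).
$$
Both expansions have the form required by Condition 1, with $\delta=0$ and $\rho=1$. $\square$

### S3.3. Example 4

We first check that $\nabla N(\mathbf 1)>0$ when $d=2$. A smooth convex body inside $\{z\le\mathbf 1\}$ cannot contain $\mathbf 1$, so $N(\mathbf 1)>1$. The body contains a point $(1,z_2)$ with $z_2<1$. Convexity and homogeneity give
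$$
\partial_1N(\mathbf 1)+z_2\,\partial_2N(\mathbf 1)\le1<N(\mathbf 1)=\partial_1N(\mathbf 1)+\partial_2N(\mathbf 1).
$$
Hence $\partial_2N(\mathbf 1)>0$, and the other component is treated in the same way.

*Step 1: volumes.* For a closed set $B$, let $v_B=\min_BN^\mu$, and let $V_B(\zeta)$ be the volume of $\{z\in B:N(z)^\mu\le v_B+\zeta\}$. With $C_0$ the normalizing constant of the density, scaling and Fubini's theorem give
$$
\mathbb P(X\in r^{1/\mu}B)=C_0\,r^{d/\mu}e^{-rv_B}\int_0^\infty e^{-v}V_B(v/r)\,dv. \tag{S10}
$$
For two kinds of sets, we show that $V_B(\zeta)=\zeta^\nu\phi(\zeta)$ for small $\zeta\ge0$, where $\phi$ is analytic and $\phi(0)>0$.

First let $B=\{z_j\ge1\}$. Then $v_B=1$, and the minimum is attained at a single point. By positive curvature, $N^\mu$ has a non-degenerate minimum there on the hyperplane $\{z_j=1\}$. The analytic Morse lemma and homogeneity provide local analytic coordinates $(\sigma,w)\in\mathbb R\times\mathbb R^{d-1}$ in which $\sigma=z_j^\mu-1$ and $N^\mu=1+\sigma+|w|^2$. Rescale $\sigma$ by $\zeta$ and $w$ by $\sqrt\zeta$. The odd powers of $\sqrt\zeta$ in the Jacobian cancel by symmetry, which proves the claim with $\nu=(d+1)/2$.

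Next let $B=y+[0,\infty)^d$, with $y$ near $\mathbf 1$. Since $\nabla N(y)>0$, convexity gives $v_B=N(y)^\mu$. For $\theta$ in the unit simplex, the equation $N(y+t\theta)^\mu=v_B+\zeta$ has a unique solution $t\ge0$. By the implicit function theorem, $t/\zeta$ is positive and analytic in $(\zeta,y)$ near $(0,\mathbf 1)$, uniformly in $\theta$. The volume is proportional to $\int t^d\,d\theta$. This proves the claim with $\nu=d$, and $\phi$ is jointly analytic in $(\zeta,y)$.

In both cases, $V_B(\zeta)\le C\zeta^\nu(1+\zeta)^{d/\mu}$ for all $\zeta\ge0$. With $b=(d+1)/2-d/\mu$, (S10) becomes
$$
\begin{aligned}
-\log\mathbb P(X_j>r^{1/\mu})&=r+b\log r+k_j(r),\\
-\log\mathbb P(X>r^{1/\mu}y)&=rN(y)^\mu+(d-d/\mu)\log r+k_0(r,y),
\end{aligned}
$$
where each $k$ has the form $-\log\{C_0\int_0^\infty e^{-v}r^\nu V_B(v/r)\,dv\}$.

*Step 2: truncation.* Choose $\epsilon>0$ such that each $\phi$ is holomorphic for $|\zeta|\le\epsilon$ and $|y-\mathbf 1|\le\epsilon$, with relative distance at most $1/2$ from its value at the center. Fix $\delta\in(0,1/2]$. For large $S$, define
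$$
k_{\cdot,S}=-\log\Big\{C_0\int_0^{\epsilon\delta S/4}e^{-v}v^\nu\phi(v/r)\,dv\Big\}.
$$
These functions are holomorphic for $|r|>\delta S/4$ and $|y-\mathbf 1|<\epsilon$, and are bounded uniformly in $S$. By Cauchy's estimate, their $r$-derivatives are $O(1/S)$ for $|r|>\delta S/3$, and their $y$-derivatives are bounded for $|y-\mathbf 1|\le\epsilon/2$. For real $r\ge S/4$ and real $y$, the bound on $V_B$ gives
$$
k_\cdot-k_{\cdot,S}=O(e^{-\rho S}),\qquad\rho=\epsilon\delta/8 .
$$

*Step 3: the thresholds.* Let $s=r+b\log r\ge S$. The threshold $(r+w_j)^{1/\mu}$ has marginal exceedance probability $x_je^{-s}$ exactly when
$$
w_j=-\log x_j-b\log(1+w_j/r)-k_j(r+w_j). \tag{S11}
$$
Since $k_j$ is bounded for large arguments, $|w_j|\le W$ for a constant $W$.

Replace $k_j$ by $k_{j,S}$ in (S11). If $W$ and then $S$ are large enough, the right-hand side maps the complex disc $\{|w_j|\le W\}$ into itself, with Lipschitz constant at most $1/2$, for every $|r|>\delta S/2$. Its fixed point $w_{j,S}(r)$ is a uniform limit of holomorphic iterates. So it is holomorphic, bounded, and real for real $r$. When $s\ge S$, the contraction property and Step 2 give $w_j-w_{j,S}=O(e^{-\rho S})$.

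Put $y_j=(1+w_j/r)^{1/\mu}$, $\lambda=N(\mathbf 1)^\mu$ and $a=d-d/\mu-\lambda b$. Then
$$
\psi_x(s)=\lambda s+a\log r+\big[r\{N(y)^\mu-\lambda\}+k_0(r,y)\big].
$$
For large $|r|$, the term $r\{N(y)^\mu-\lambda\}$ is holomorphic, bounded, and uniformly Lipschitz in $(w_1,\dots,w_d)$. Replacing $w_j$ by $w_{j,S}$ and $k_0$ by $k_{0,S}$ therefore changes the bracket by $O(e^{-\rho S})$ for $s\ge S$. The result is holomorphic on $\{|r|>\delta S/2\}$, real on the real axis, and bounded uniformly in $S$. Condition 1 follows from the observation at the start of this section. $\square$
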